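\documentclass[a4paper,11pt,headings=small,abstract]{scrartcl}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[authoryear]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Exp}{\operatorname{E}}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\as}{{\mathrm{a.s.}}}

\begin{document}

\title{Stute's representation in high dimensions: a short proof without empirical quantiles}
\author{Claude}
\date{Autonomous unpublished manuscript}
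\maketitle

\begin{abstract}
A short proof is given of the theorem of B\"ucher and Pakzad that Stute's representation of the empirical copula process holds uniformly over all margins of a fixed order, in a dimension that may grow exponentially with the sample size. The empirical quantiles used in earlier proofs are replaced by one explicit, damped Newton step. As a result, points near the boundary of the unit cube need no separate estimate, and the only concentration inequality required is Bernstein's. The argument yields an explicit leading constant that does not involve the smoothness constant of the copula. The non-asymptotic version of the theorem and the classical almost sure rate in fixed dimension follow from the same bound.
\end{abstract}

\section{Introduction}

Much of rank-based inference on dependence rests on the empirical copula process, whose asymptotic theory in fixed dimension is due to \cite{Rus76}, \cite{Stu84}, \cite{FRW04}, \cite{Tsu05} and \cite{Seg12}, among others. A key step in that theory is to approximate the process by a sum of independent terms. \cite{BP24} showed that the approximation is valid simultaneously for all low-dimensional margins of a high-dimensional vector, and used this to study maxima of pairwise association measures and tests of independence. Their work has since inspired analogous results for tail dependence functions \citep{BCEV26}. The purpose of the present paper is to give a short and elementary proof of their main theorem.

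Consider i.i.d.\ random vectors $\bm X_1,\dots,\bm X_n$ in $\mathbb R^d$ with continuous marginal distribution functions $F_1,\dots,F_d$ and copula $C$. The vectors $\bm U_i$ with coordinates $U_{ij}=F_j(X_{ij})$ have distribution function $C$. With $R_{ij}$ the rank of $X_{ij}$ within $X_{1j},\dots,X_{nj}$, put, for $\bm u\in[0,1]^d$,
\[
\hat C_n(\bm u)=\frac1n\sum_{i=1}^n\prod_{j=1}^d\bm 1(R_{ij}\le nu_j),
\qquad
G_n(\bm u)=\frac1n\sum_{i=1}^n\bm 1(\bm U_i\le\bm u).
\]
The empirical copula process is $\Cb_n=\sqrt n(\hat C_n-C)$, and the ordinary empirical process is $\alpha_n=\sqrt n(G_n-C)$. We write $G_{nj}$ for the $j$th margin of $G_n$, and $\alpha_{nj}(x)=\sqrt n\{G_{nj}(x)-x\}$. The linearization of $\Cb_n$ is
\begin{equation}\label{eq:bar}
\bar\Cb_n(\bm u)=\alpha_n(\bm u)-\sum_{j:\,0<u_j<1}\dot C_j(\bm u)\,\alpha_{nj}(u_j),
\end{equation}
where $\dot C_j=\partial C/\partial u_j$. The sum is often extended over all $j$, which changes nothing because $\alpha_{nj}(0)=\alpha_{nj}(1)=0$ almost surely. Let $W_k$ consist of those $\bm u\in[0,1]^d$ that have at most $k$ coordinates different from $1$. The quantity to be bounded is
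\[
\Delta_{n,k}=\sup_{\bm u\in W_k}|\Cb_n(\bm u)-\bar\Cb_n(\bm u)|.
\]

For fixed $d=k$, Stute's representation is the statement that $\Delta_{n,k}$ is almost surely of order $n^{-1/4}(\log n)^{1/2}(\log\log n)^{1/4}$. \citet[Proposition~4.2]{Seg12} proved it under a condition that lets the second derivatives of $C$ explode at the boundary; see \cite{Koj22} for an extension to smoothed estimators. If that condition holds uniformly over the $k$-variate margins and $d=d_n$ satisfies $\log d=o(n^{1/3})$, then Theorem~2.5 in \cite{BP24} states that
\begin{equation}\label{eq:BP}
\Delta_{n,k}=O_\as\big(n^{-1/4}(\log(nd))^{3/4}\big)=o_\as(1).
\end{equation}

The proofs of Segers and of B\"ucher and Pakzad both evaluate $G_n$ at the vector of marginal empirical quantiles. Three remainders arise: an oscillation of $\alpha_n$, a Bahadur--Kiefer term, and an increment of $\dot C_j$ multiplied by $\alpha_{nj}$. The last one is estimated separately near the boundary and away from it. B\"ucher and Pakzad control these terms by four results from empirical process theory: the Dvoretzky--Kiefer--Wolfowitz inequality, a univariate and a multivariate oscillation inequality, and an inequality for the weighted empirical process.

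Our starting point is that $G_{nj}$ need not be inverted. Any point $\bm v$ with $G_{nj}(v_j)\approx u_j$ for all $j$ satisfies $\hat C_n(\bm u)\approx G_n(\bm v)$, so we are free to choose a convenient one. We take
\begin{equation}\label{eq:idea}
v_j=u_j-\frac{s_j}{s_j+|a_j|}\,a_j,
\qquad\text{where } a_j=G_{nj}(u_j)-u_j,\quad s_j=u_j(1-u_j).
\end{equation}
This is a damped Newton step, with slope one, for the equation $G_{nj}(v_j)=u_j$. The full step $-a_j$ would produce exactly the correction term in \eqref{eq:bar}, while the damping keeps $\bm v$ inside the cube. Both the error caused by damping and the Taylor remainder of $C$ are bounded by multiples of $\sum_j a_j^2/(s_j+|a_j|)$. Up to constants, $n$ times each summand is the exponent in Bernstein's inequality for $a_j$. Hence one estimate for the increments of $\alpha_n$, obtained from Bernstein's inequality on a grid, controls every term.

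Several ingredients are borrowed. The split into an increment of $\alpha_n$ and an increment of $C$ is the usual one, as in \cite{Seg12}. Combining Bernstein's inequality with a grid and monotonicity goes back at least to \cite{Bah66}. Bounding the mixed derivatives of $C$ by a geometric mean of the marginal weights is a device also found in \cite{BS18}, and the damping factor resembles that of the damped Newton method of \cite{NN94}. What appears to be new is the use of \eqref{eq:idea} in place of the empirical quantiles, and the resulting pathwise inequality in Lemma~\ref{lem:path}.

Section~\ref{sec:main} states the theorem, and Section~\ref{sec:app} gives two further consequences of the underlying finite-sample bound. The complete proof of the theorem is in Section~\ref{sec:proof}, and the two consequences are derived in Section~\ref{sec:proofapp}.

A few conventions: $\|\cdot\|_1$ is the $\ell_1$-norm, and inequalities between vectors are read coordinatewise. For $I\subset\{1,\dots,d\}$, the copula of $(X_{1j})_{j\in I}$ is denoted by $C_I$. A statement holds `with probability at least $p$' if it holds on an event of probability at least $p$. When $d$ and $C$ depend on $n$, all samples are defined on one probability space, and nothing is assumed about the dependence between samples for different $n$.

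\section{Main result: Stute's representation with an explicit constant}\label{sec:main}

We work under the smoothness assumption of \citet[Condition~2.3 and Remark~2.4]{BP24}, which asks that Conditions~2.1 and~4.1 of \cite{Seg12} hold for every $k$-variate margin with a common constant.

\begin{condition}[Smoothness of the $k$-variate margins]\label{cond}
Let $2\le k\le d$ and $K\ge0$. For every $I\subset\{1,\dots,d\}$ with $|I|=k$ and all $i,j\in I$, the derivative $\partial_jC_I$ exists and is continuous on $\{\bm w\in[0,1]^I:0<w_j<1\}$. The derivative $\partial_i\partial_jC_I$ exists and is continuous on $\{\bm w\in[0,1]^I:0<w_i,w_j<1\}$, where it satisfies
\[
|\partial_i\partial_jC_I(\bm w)|\le K\min\Big\{\frac1{w_i(1-w_i)},\frac1{w_j(1-w_j)}\Big\}.
\]
\end{condition}

Under this condition, \eqref{eq:bar} is defined for all $\bm u\in W_k$. Examples are discussed in both of the papers just cited.

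\begin{theorem}[Stute's representation in high dimensions]\label{thm:main}
Fix $k\ge2$. For each $n$, let $C=C^{(n)}$ be a copula of dimension $d=d_n\ge k$ that satisfies Condition~\ref{cond} with constant $K=K_n$. If $(1+K_n)^4\log(nd)=o(n)$, then
\[
\limsup_{n\to\infty}\frac{\Delta_{n,k}}{n^{-1/4}(\log(nd))^{3/4}}\le3k(2k+2)^{3/4}\qquad\text{almost surely}.
\]
In particular, \eqref{eq:BP} holds if $K$ does not depend on $n$ and $\log d=o(n^{1/3})$.
\end{theorem}

\begin{remark}
The last sentence is Theorem~2.5 in \cite{BP24}, where the implicit constant is allowed to depend on $k$ and $K$. The rate here is the same as theirs. The constant depends on $k$ only, because $K$ enters the finite-sample bound in Theorem~\ref{thm:finite} only through a term of lower order.
\end{remark}

\section{Applications}\label{sec:app}

The finite-sample bound behind Theorem~\ref{thm:main} is expressed in terms of the largest marginal deviation
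\[
D_n=\max_{1\le j\le d}\ \sup_{x\in[0,1]}|G_{nj}(x)-x|.
\]
Inserting two classical estimates for $D_n$ gives two more known forms of the representation. Neither is needed for Theorem~\ref{thm:main}.

\subsection{A non-asymptotic representation in probability}

The first corollary contains Theorem~4.1 in \cite{BP24}, which is stated for $e^{-n/32}\le\delta\le e^{-1}$ and with failure probability $(9d+d^k)\delta$.

\begin{corollary}\label{cor:prob}
Assume Condition~\ref{cond}. There is a constant $L$, depending only on $k$ and $K$, such that for all $n\in\N$ and $\delta\in[e^{-n},e^{-1}]$,
\[
\Delta_{n,k}\le L\sqrt{r\log\Big(\frac1{\delta r}\Big)},\qquad\text{where } r=\sqrt{\frac{\log(1/\delta)}{2n}},
\]
with probability at least $1-(2d+d^k)\delta$.
\end{corollary}

\subsection{The classical rate in fixed dimension}

For fixed $d$, the rate in \eqref{eq:BP} is slightly slower than the one in \citet[Proposition~4.2]{Seg12}. The same finite-sample bound also delivers the latter.

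\begin{corollary}\label{cor:fixed}
Let $\bm X_1,\bm X_2,\dots$ be a single i.i.d.\ sequence whose copula satisfies Condition~\ref{cond} with $k=d$. Then
$\Delta_{n,d}=O_\as\big(n^{-1/4}(\log n)^{1/2}(\log\log n)^{1/4}\big)$.
\end{corollary}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We deduce the theorem from the following bound, which holds for all $n$ and $d$.

\begin{theorem}[Finite-sample bound]\label{thm:finite}
Assume Condition~\ref{cond}, and let $n\in\N$ and $t\ge1$. With probability at least $1-d^k(3kn)^{2k}e^{-t}$,
\begin{equation}\label{eq:finite}
\Delta_{n,k}\le3k\sqrt{tD_n}+6k(3+kK)\frac t{\sqrt n}
\qquad\text{and}\qquad
D_n\le\sqrt{\frac tn}+\frac{3t}n.
\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $t=(2k+2)\log(nd)$. The failure probability in Theorem~\ref{thm:finite} is then at most $(3k)^{2k}n^{-2}$. By the Borel--Cantelli lemma, almost surely, \eqref{eq:finite} holds for all large $n$. Substituting its second inequality into the first gives
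\[
\Delta_{n,k}\le n^{-1/4}t^{3/4}\big\{3k+6k(4+kK_n)(t/n)^{1/4}\big\},
\]
and the expression in braces tends to $3k$ by assumption.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Each $\bm u\in W_k$ has all its coordinates equal to $1$ outside some set $I$ of size $k$. At such a point, $\Cb_n$ and $\bar\Cb_n$ agree with the corresponding processes of the sample $(X_{ij})_{j\in I}$, $i=1,\dots,n$. By a union bound over the at most $d^k$ sets $I$, it suffices to prove \eqref{eq:finite} for $d=k$, with failure probability $(3kn)^{2k}e^{-t}$.

So let $d=k$. We work on the event $\Omega_0$, of probability one, that all $U_{ij}$ lie in $(0,1)$ and that $U_{1j},\dots,U_{nj}$ are distinct for each $j$. Fix $\bm u\in[0,1]^k$ and set
\[
a_j=G_{nj}(u_j)-u_j,\qquad s_j=u_j(1-u_j),\qquad J=\{j:s_j>0\}.
\]
Define
\begin{equation}\label{eq:shift}
h_j=-\frac{s_ja_j}{s_j+|a_j|},\qquad q_j=\frac{a_j^2}{s_j+|a_j|}\qquad(j\in J).
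\end{equation}
For $j\notin J$ we have $a_j=0$, and we put $h_j=q_j=0$. Lemma~\ref{lem:path} below shows that $\bm v=\bm u+\bm h$ belongs to $[0,1]^k$ and that
\begin{equation}\label{eq:path}
\begin{split}
|\Cb_n(\bm u)-\bar\Cb_n(\bm u)|\le{}&|\alpha_n(\bm v)-\alpha_n(\bm u)|+\sum_{j=1}^k|\alpha_{nj}(v_j)-\alpha_{nj}(u_j)|\\
&+(2+kK)\sqrt n\sum_{j=1}^kq_j+\frac k{\sqrt n}.
\end{split}
\end{equation}
Lemma~\ref{lem:incr} shows that, with probability at least $1-(3kn)^{2k}e^{-t}$,
\begin{equation}\label{eq:incr}
|\alpha_n(\bm x)-\alpha_n(\bm y)|\le\sqrt{2t\|\bm x-\bm y\|_1}+\frac{3t}{\sqrt n}\qquad\text{for all }\bm x,\bm y\in[0,1]^k.
\end{equation}

Suppose that \eqref{eq:incr} holds. It applies to each $\alpha_{nj}$ as well, by setting the other coordinates equal to $1$. Compare $u_j$ with the nearer of the points $0$ and $1$, at which $\alpha_{nj}$ vanishes. Since $\min(u_j,1-u_j)\le2s_j$, we get
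\[
|a_j|\le2\sqrt{s_jt/n}+3t/n.
\]
As $s_j\le1/4$ and $\bm u$ is arbitrary, this proves the bound on $D_n$. Multiplying by $|a_j|$ and using $2|a_j|\sqrt{s_jt/n}\le a_j^2/2+2s_jt/n$, we also obtain $a_j^2\le(4s_j+6|a_j|)t/n$. Hence $q_j\le6t/n$.

Finally, apply \eqref{eq:incr} to the $k+1$ increments in \eqref{eq:path}, noting that $|h_j|\le|a_j|\le D_n$. This yields
\[
|\Cb_n(\bm u)-\bar\Cb_n(\bm u)|\le(\sqrt k+k)\sqrt{2tD_n}+\big\{3(k+1)+6k(2+kK)+k\big\}\frac t{\sqrt n}.
\]
For $k\ge2$, the right-hand side is at most the bound on $\Delta_{n,k}$ in \eqref{eq:finite}.
\end{proof}

It remains to prove the two lemmas. Both use the inclusion
\begin{equation}\label{eq:sets}
\Big(\bigcap_jA_j\Big)\mathbin\triangle\Big(\bigcap_jB_j\Big)\subset\bigcup_j(A_j\mathbin\triangle B_j),
\end{equation}
valid for arbitrary sets. Since the $U_{1j}$ are uniform, it implies
\begin{equation}\label{eq:lip}
|C(\bm x)-C(\bm y)|\le\Exp|\bm 1(\bm U_1\le\bm x)-\bm 1(\bm U_1\le\bm y)|\le\|\bm x-\bm y\|_1,
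\end{equation}
and in particular $|\dot C_j|\le1$.

\subsection{Removing the ranks by a damped Newton step}

\begin{lemma}[Pathwise bound]\label{lem:path}
Assume Condition~\ref{cond} with $d=k$. On $\Omega_0$, for every $\bm u\in[0,1]^k$, the point $\bm v=\bm u+\bm h$ defined by \eqref{eq:shift} lies in $[0,1]^k$ and satisfies \eqref{eq:path}.
\end{lemma}

\begin{proof}
For $j\in J$, the definitions in \eqref{eq:shift} give
\begin{equation}\label{eq:three}
|h_j|<s_j,\qquad|a_j+h_j|=q_j,\qquad h_j^2\le s_jq_j.
\end{equation}
The middle identity is also true for $j\notin J$. Because $s_j\le\min(u_j,1-u_j)$, the coordinates in $J$ stay in $(0,1)$ along the whole segment from $\bm u$ to $\bm v$, and the other coordinates do not move. In particular, $\bm v\in[0,1]^k$. Since $\alpha_{nj}(u_j)=\sqrt n\,a_j$, we have
\[
\Cb_n(\bm u)-\bar\Cb_n(\bm u)=\alpha_n(\bm v)-\alpha_n(\bm u)+\sqrt n\,(T_1+T_2),
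\]
where
\[
T_1=\hat C_n(\bm u)-G_n(\bm v),\qquad T_2=C(\bm v)-C(\bm u)+\sum_{j\in J}\dot C_j(\bm u)a_j.
\]

\emph{The term $T_1$.} On $\Omega_0$, the rank of $U_{ij}$ within $U_{1j},\dots,U_{nj}$ is $R_{ij}$. The sets $A_j=\{i:R_{ij}\le nu_j\}$ and $B_j=\{i:U_{ij}\le v_j\}$ are therefore initial segments of the same ordering, so one contains the other. Their sizes are $\lfloor nu_j\rfloor$ and $nG_{nj}(v_j)$. By \eqref{eq:sets},
\[
|T_1|\le\frac1n\sum_{j=1}^k|A_j\mathbin\triangle B_j|\le\sum_{j=1}^k|G_{nj}(v_j)-u_j|+\frac kn.
\]
Now $G_{nj}(v_j)-u_j=n^{-1/2}\{\alpha_{nj}(v_j)-\alpha_{nj}(u_j)\}+(a_j+h_j)$, so \eqref{eq:three} gives
\begin{equation}\label{eq:T1}
\sqrt n\,|T_1|\le\sum_{j=1}^k|\alpha_{nj}(v_j)-\alpha_{nj}(u_j)|+\sqrt n\sum_{j=1}^kq_j+\frac k{\sqrt n}.
\end{equation}

\emph{The term $T_2$.} By Condition~\ref{cond}, $f(\theta)=C(\bm u+\theta\bm h)$ is twice continuously differentiable on $[0,1]$, with $f'(0)=\sum_{j\in J}\dot C_j(\bm u)h_j$. The map $x\mapsto x(1-x)$ is $1$-Lipschitz on $[0,1]$, so its value at $u_j+\theta h_j$ is at least $s_j-\theta|h_j|\ge(1-\theta)s_j$. Bound the minimum in Condition~\ref{cond} by the geometric mean, and then use \eqref{eq:three} and the Cauchy--Schwarz inequality. For $0\le\theta<1$, this gives
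\[
(1-\theta)|f''(\theta)|\le K\sum_{i,j\in J}\frac{|h_i||h_j|}{\sqrt{s_is_j}}\le K\Big(\sum_{j\in J}\sqrt{q_j}\Big)^2\le kK\sum_{j=1}^kq_j.
\]
By Taylor's formula, $|\dot C_j|\le1$ and \eqref{eq:three},
\begin{equation}\label{eq:T2}
|T_2|=\Big|\int_0^1(1-\theta)f''(\theta)\diff\theta+\sum_{j\in J}\dot C_j(\bm u)(a_j+h_j)\Big|\le(1+kK)\sum_{j=1}^kq_j.
\end{equation}
Together, \eqref{eq:T1} and \eqref{eq:T2} prove \eqref{eq:path}.
\end{proof}

\subsection{Bounding the increments of the empirical process}

We use Bernstein's inequality in the following form \citep[Theorem~2.10 with $v=n\sigma^2$ and $c=1/3$]{BLM13}. If $\xi_1,\dots,\xi_n$ are i.i.d.\ with $|\xi_1|\le1$ and $\Exp\xi_1^2\le\sigma^2$, then, for every $t>0$,
\[
\Prob\Big(\frac1{\sqrt n}\sum_{i=1}^n(\xi_i-\Exp\xi_i)>\sqrt{2t\sigma^2}+\frac t{3\sqrt n}\Big)\le e^{-t}.
\]

\begin{lemma}[Increments]\label{lem:incr}
Let $C$ be any copula of dimension $d=k$, and let $n\in\N$ and $t\ge1$. Then \eqref{eq:incr} holds with probability at least $1-(3kn)^{2k}e^{-t}$.
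\end{lemma}

\begin{proof}
Let $\Gamma$ be the set of points in $[0,1]^k$ whose coordinates are multiples of $1/(2kn)$. It has $(2kn+1)^k\le(3kn)^k$ elements. For $\bm x',\bm y'\in\Gamma$, the variables $\xi_i=\bm 1(\bm U_i\le\bm x')-\bm 1(\bm U_i\le\bm y')$ satisfy $\Exp\xi_1^2=\Exp|\xi_1|\le\|\bm x'-\bm y'\|_1$ by \eqref{eq:lip}. By Bernstein's inequality and a union bound, with the stated probability,
\[
\alpha_n(\bm x')-\alpha_n(\bm y')\le\sqrt{2t\|\bm x'-\bm y'\|_1}+\frac t{3\sqrt n}\qquad\text{for all }\bm x',\bm y'\in\Gamma.
\]
Given $\bm x,\bm y\in[0,1]^k$, round $\bm x$ up to $\bm x'\in\Gamma$ and $\bm y$ down to $\bm y'\in\Gamma$, so that $\|\bm x'-\bm x\|_1+\|\bm y'-\bm y\|_1\le1/n$. Monotonicity of $G_n$ and \eqref{eq:lip} then give
\[
\alpha_n(\bm x)-\alpha_n(\bm y)\le\alpha_n(\bm x')-\alpha_n(\bm y')+\frac1{\sqrt n}
\le\sqrt{2t\|\bm x-\bm y\|_1}+\frac{\sqrt{2t}+t/3+1}{\sqrt n}.
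\]
The last numerator is at most $3t$ because $t\ge1$. Exchanging $\bm x$ and $\bm y$ completes the proof.
\end{proof}

\section{Proofs for Section~\ref{sec:app}}\label{sec:proofapp}

\begin{proof}[Proof of Corollary~\ref{cor:prob}]
The Dvoretzky--Kiefer--Wolfowitz inequality with the constant of \cite{Mas90} states that $\Prob(\sup_x|G_{nj}(x)-x|>r)\le2e^{-2nr^2}$. The right-hand side equals $2\delta$, so $D_n\le r$ with probability at least $1-2d\delta$.

Put $\ell=\log(1/\delta)\in[1,n]$ and $t=\ell+2k\log(3kn)$. For this $t$, the failure probability in Theorem~\ref{thm:finite} is $d^k\delta$. With $c=1+2k\log(3k)$, we have $t\le c(\ell+\log n)$. Moreover,
\[
\ell+\log n\le2\sqrt{n\ell}\le3nr,
\qquad
\ell+\log n\le2\ell+\log(2n/\ell)=2\log\Big(\frac1{\delta r}\Big).
\]
The first chain of inequalities gives $t/\sqrt n\le\sqrt{3c}\sqrt{rt}$, and the second gives $t\le2c\log(1/(\delta r))$. Inserting these bounds and $D_n\le r$ into \eqref{eq:finite} proves the claim, with $L=\sqrt{2c}\,\{3k+6k(3+kK)\sqrt{3c}\}$.
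\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fixed}]
As in the proof of Theorem~\ref{thm:main}, almost surely, \eqref{eq:finite} holds for all large $n$ with $t=(2k+2)\log(nd)$, which is now $O(\log n)$. The Chung--Smirnov law of the iterated logarithm \citep[p.~504]{SW86} states that, for each $j$,
\[
\limsup_{n\to\infty}\sqrt{\frac n{\log\log n}}\ \sup_{x\in[0,1]}|G_{nj}(x)-x|=\frac1{\sqrt2}\qquad\text{almost surely}.
\]
Thus $D_n=O_\as(n^{-1/2}(\log\log n)^{1/2})$, and the first inequality in \eqref{eq:finite} gives the result.
\end{proof}

\end{document}
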